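# Polynomial mixing for chord swaps in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the chord swap chain on the genus-$g$ gluings of a $2n$-gon has spectral gap at least $n^{-C}$ whenever $n>2g$, with $C$ an absolute constant. This answers a question of Gross and Šarković. We also show that random flips mix the one-vertex triangulations of a genus-$g$ surface in time polynomial in $g$. The proofs couple a uniform gluing with a discrete line-breaking construction, and use the break points to bound the correlations between edges.

## 1. Introduction

Local Markov chains are a standard way to sample random discrete surfaces, but bounds on their running times mostly concern planar objects. Examples are Dyck paths [16], triangulations of a polygon [1], and triangulations and quadrangulations of the sphere [4, 5]. This paper treats surfaces whose genus may grow with their size.

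A *chord diagram* is a perfect matching $\alpha$ of $\mathbb Z/2n\mathbb Z$, which we also view as an involution. Gluing the sides of a $2n$-gon orientably according to $\alpha$ gives a map with one face. Its vertices are the cycles of $\gamma\alpha$, where $\gamma(i)=i+1$ and permutations are composed from right to left. If there are $V$ vertices, the *genus* $g$ is determined by $V=n+1-2g$. Let $\mathcal D_{n,g}$ be the set of diagrams with $n$ chords and genus $g$.

Gross and Šarković [11] study the chain on $\mathcal D_{n,g}$ that re-pairs two chords at a time. For each fixed $g$ they prove a polynomial bound on its relaxation time, with an exponent that grows with $g$. They ask [11, Question 1.5] whether one polynomial works for all $n>2g$. We show that it does.

One of our constructions resembles the method used by Ross and Wen [13] for growing trees. They place the combinatorial object inside a line-breaking construction whose pieces have Dirichlet lengths, so that a growth step becomes a uniform choice and sizes follow Pólya urns. We use a discrete line-breaking for maps. We lay the $2n$ half-edges on a line, break it at $n$ uniform places, and group the pieces into vertices. The degrees then come from a Pólya urn, and the probability that two half-edges are glued is $1/(n-1)$ times the mean of an explicit function of the break points.

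### 1.1. Main results

**The chord swap chain.** Choose two distinct chords uniformly, and choose one of the two other pairings of their four ends uniformly. Make the change if it preserves the genus. Such a change is a *swap*. Let $\mathrm{gap}_{n,g}$ be the spectral gap of this chain. Only the set of swaps matters below, not the precise proposal probabilities.

**Theorem 1.1.** *There is an absolute constant $C$ such that $\mathrm{gap}_{n,g}\ge n^{-C}$ for all $g\ge0$ and all $n\geq 2$ with $n>2g$.*

Since $\log|\mathcal D_{n,g}|=O(n\log n)$, the lazy chain mixes in polynomial time, uniformly in $g$.

**The flip walk.** Consider the one-vertex triangulations of the closed oriented surface of genus $g$, up to isomorphism. The flip walk replaces a uniformly chosen edge by the other diagonal of its quadrilateral. It is reversible for the weights $1/|\mathrm{Aut}|$. The underlying graph has diameter of order $g\log g$ [8], but we know of no earlier polynomial bound on its mixing time.

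**Theorem 1.2.** *There is an absolute constant $C$ such that the flip walk has spectral gap at least $g^{-C}$ for all $g\ge2$.*

The argument has three stages. We first prove a Poincaré inequality for maps with prescribed degrees, under moves that re-glue boundedly many edges. We then let the degrees vary. Finally, we carry out these moves by swaps or flips.

Several ingredients come from earlier work.

- The counting formula of Lemma 3.1 is due to Walsh and Lehman [15] and Goupil and Schaeffer [10].
- The grouping into odd parts in Lemma 3.3 reflects the decorated trees of Chapuy, Féray and Fusy [6].
- The passage from correlation bounds to variance bounds is the spectral independence method [2, 3].
- Switching along alternating paths, in Section 4.2, is in the spirit of [12].
- The slides of Section 5 are those used in the classification of surfaces.

The main new steps are the correlation bound of Lemma 4.3, which is uniform in the degrees and the genus, and the simulation in Section 5.2.

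Our constants are very large, and the true order of $\mathrm{gap}_{n,g}$ remains open. So does the analogue of Theorem 1.2 for triangulations with many vertices.

Section 2 collects facts about maps, and Section 3 sets up the line-breaking. Section 4 proves the Poincaré inequalities, and Section 5 constructs the paths. Two estimates on break points are deferred to Section 6.

### 1.2. Proof outline of Theorem 1.1

Constants in $O(\cdot)$ are absolute, and $A\lesssim B$ means $A\le n^{O(1)}B$. For a function $f$ on a finite set, put
$$\mathcal V(f)=\min_c\sum_x(f(x)-c)^2 .$$
Given a kind of move, let $\mathcal E_{\rm move}(f)$ be the sum of $(f(x)-f(y))^2$ over the pairs related by one such move. Theorem 1.1 says that $\mathcal V\lesssim\mathcal E_{\rm swap}$ on $\mathcal D_{n,g}$.

**Words.** The *word* of a diagram is the cyclic sequence of its chord names, up to rotation and renaming. Let $\mathcal W_{n,g}$ be the set of words, which we identify with unrooted one-face maps. Each word comes from between $1$ and $2n$ diagrams. A swap interchanges two letters.

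A *slide at the chord $x$* changes $xAxB$ by rotating one of the arcs $A,B$ cyclically by one letter. An *edit* inserts a chord, deletes a chord, or moves an interval of the word elsewhere without reversing it. A path of words or diagrams is *local* if all its words are within $O(1)$ edits of the first.

**Fact 1.3.** *On a set of words or diagrams with $n$ chords, suppose that the ends of every move of one kind are joined by a local path of moves of a second kind. Then $\mathcal E_{\rm first}\lesssim\mathcal E_{\rm second}$.*

*Proof.* Only $n^{O(1)}$ states lie within $O(1)$ edits of a given state. After erasing loops, each path therefore has length $n^{O(1)}$, and each move is used by $n^{O(1)}$ paths. Apply Cauchy–Schwarz along each path. ∎

**Gluings.** Let $\sigma$ be a permutation of an even number of *half-edges*, and call its cycles *vertices*. Let $\Omega(\sigma)$ be the set of perfect matchings $\alpha$ for which $\sigma\alpha$ is a single cycle. Reading the pairs of $\alpha$ along that cycle gives a word, whose vertices are the cycles of $\sigma$.

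**Proposition 1.4.** *There is an absolute integer $K\geq 1$ with the following property. If $\sigma$ has $2n$ half-edges, $\alpha$ is uniform in $\Omega(\sigma)\neq\emptyset$, and $F$ is any function on $\Omega(\sigma)$, then*
$$\operatorname{Var}F(\alpha)\le n^K\,\mathbb E\max\big\{(F(\alpha)-F(\alpha'))^2:\alpha'\in\Omega(\sigma),\ |\alpha\setminus\alpha'|\le2K\big\}.$$

Call two words of $\mathcal W_{n,g}$ *neighbours* if one of the following holds.

- (a) Their maps have a common spanning ribbon subgraph $G$ that misses at most $2K$ edges.
- (b) There are a word $U$ and a vertex $v$ of $U$ such that each of them arises from $U$ by inserting a chord with both ends at corners of $v$.

**Proposition 1.5.** *On $\mathcal W_{n,g}$ we have $\mathcal V\lesssim\mathcal E_{\rm neighbour}$.*

**Proposition 1.6.** *Any two neighbours are joined by a local path of slides. In case (a), every map on the path consists of $G$ and at most $2K$ further edges.*

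A *block* is four consecutive letters $abab$. Inserting one raises the genus by one. We keep a block aside and use it to perform slides.

**Proposition 1.7.** *Let $g\ge1$ and $n>2g$. For each $U\in\mathcal W_{n-2,g-1}$, fix a diagram $D(U)$ whose word is $U$ with a block inserted.*

1. *If $U,U'$ differ by a slide, then a local path of swaps joins $D(U)$ to $D(U')$.*
2. *Every $D\in\mathcal D_{n,g}$ is joined by a local path of swaps to $D(U_D)$, for some word $U_D$.*

**Proof of Theorem 1.1.** The case $g=0$ is contained in the fixed-genus theorem of [11]. It also follows from the polynomial bound for Dyck paths [16], since interchanging two adjacent steps of a Dyck path is a swap.

Let $g\ge1$, let $f$ be a function on $\mathcal D_{n,g}$, and put $F(U)=f(D(U))$. The maps $U\mapsto D(U)$ and $D\mapsto U_D$ change words by $O(1)$ edits, so they are $n^{O(1)}$-to-one. Propositions 1.5, 1.6 and 1.7(1), with Fact 1.3, give
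$$\mathcal V(F)\lesssim\mathcal E_{\rm slide}(F)\lesssim\mathcal E_{\rm swap}(f).$$
Let $c$ be the mean of $F$. By Proposition 1.7(2) and Fact 1.3,
$$\mathcal V(f)\le2\sum_D(f(D)-F(U_D))^2+2\sum_D(F(U_D)-c)^2\lesssim\mathcal E_{\rm swap}(f)+\mathcal V(F).$$
The two displays prove the theorem. ∎

## 2. Words and maps

The facts below are standard. They rest on the rule that multiplying a permutation by a transposition splits a cycle if both points lie in it, and merges two cycles otherwise.

The *corners* of a word are the gaps between consecutive letters. The corner before one end of a chord belongs to the same vertex as the corner after its other end, and this relation generates the partition into vertices. The empty word has one corner.

**Fact 2.1.** *Inserting a chord preserves the genus if its ends are placed at corners of the same vertex. Otherwise it raises the genus by one.*

The following three operations therefore preserve the genus:

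- inserting a *leaf* $cc$;
- *doubling* a chord, $xAxB\to yxAxyB$;
- a slide, $txAxB\to xAxtB$.

The inner corner of a leaf is a vertex by itself. Hence inserting $aba$ at any corner, and the second $b$ anywhere outside these three letters, raises the genus by exactly one. We call this a *handle*, with *free end* the second $b$.

A *ribbon graph* is a graph with a cyclic order of the half-edges at each vertex. It may be disconnected, and an isolated vertex counts as a face with one corner.

**Fact 2.2.** *Adding an edge between corners of one face splits that face. Adding an edge between corners of different faces merges them. If $M$ has word $xAxB$, then $M-x$ has two faces, with boundary words $A$ and $B$. All ways of re-attaching $x$ between these faces are reached by slides at $x$.*

Let $\sigma$ have $2m\geq 4$ half-edges, and let $e=\{h,h'\}$ be a pair of them. We define $\sigma/e$ as follows. If $h,h'$ lie in different cycles $(hA)$ and $(h'B)$, replace these by $(AB)$. If they lie in one cycle $(hAh'B)$, call $e$ a *loop* and replace the cycle by $(A)(B)$.

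**Fact 2.3.** *If this creates an empty cycle, then no element of $\Omega(\sigma)$ contains $e$. Otherwise $\alpha\mapsto\alpha\setminus\{e\}$ is a bijection from $\{\alpha\in\Omega(\sigma):e\in\alpha\}$ to $\Omega(\sigma/e)$, and it deletes the chord $e$ from the word.*

Indeed, the new face permutation is obtained from $\sigma\alpha$ by skipping $h$ and $h'$. When an empty cycle is created we set $\Omega(\sigma/e)=\emptyset$.

## 3. Coupling between gluings and line-breaking

Let $\sigma$ have $2m$ half-edges and $V$ vertices, of degrees $d_v$. Let $\mathcal S(\sigma)$ be the family of sets of $m+1$ half-edges that meet every vertex in an odd number of elements. We call the elements of such a set *break points*.

**Lemma 3.1** ([10, 15]). *We have $|\Omega(\sigma)|=(m-1)!\,2^{V-m-1}|\mathcal S(\sigma)|$.*

*Proof.* Put $a=y+x$, $b=y-x$, $P_d=a^d-b^d$ and $\Phi_\sigma=\prod_vP_{d_v}$. The coefficient $c(\sigma)$ of $x^{m+1}y^{m-1}$ in $\Phi_\sigma$ is $2^V|\mathcal S(\sigma)|$. Direct computation gives
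$$dd'P_{d+d'-2}=\partial_aP_d\,\partial_aP_{d'}-\partial_bP_d\,\partial_bP_{d'},$$
$$\frac d2\sum_{i+j=d-2}P_iP_j=\frac12(\partial_a^2-\partial_b^2)P_d-\frac{(\partial_a+\partial_b)P_d}{a-b}.$$
These account for the non-loops and the loops respectively, and $P_0=0$ accounts for empty cycles. Summing over all pairs $e$,
$$\sum_e\Phi_{\sigma/e}=\Big(\frac12\partial_x\partial_y-\frac1{2x}\partial_y\Big)\Phi_\sigma,\qquad\text{so}\qquad\sum_ec(\sigma/e)=\frac{m(m-1)}2\,c(\sigma).$$
Fact 2.3 gives $m|\Omega(\sigma)|=\sum_e|\Omega(\sigma/e)|$. The formula holds for both permutations with $m=1$, and follows by induction. ∎

Let $\alpha$ be uniform in $\Omega(\sigma)$, and let $S$ be uniform in $\mathcal S(\sigma)$. For a pair $e$, put
$$p_e=\mathbb P(e\in\alpha),\qquad a_e=\mathbb P(|S\cap e|=1).$$
If $e$ is a loop in the cycle $(hAh'B)$, put
$$b_e=\mathbb E\big[\mathbf 1_{\{|S\cap e|=1\}}(-1)^{|S\cap A|}\big].$$
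Using $B$ in place of $A$ gives the same value. For other pairs put $b_e=0$.

**Lemma 3.2.** *For $m\ge2$ we have $p_e=(a_e-b_e)/(m-1)$.*

*Proof.* Fact 2.3 and Lemma 3.1 show that $(m-1)p_e$ equals $|\mathcal S(\sigma/e)|/|\mathcal S(\sigma)|$ for a non-loop, and four times this ratio for a loop.

For a non-loop, $S\mapsto S\setminus e$ is a bijection from $\{S:|S\cap e|=1\}$ to $\mathcal S(\sigma/e)$, because parity determines which end of $e$ must be restored. For a loop, it is two-to-one from $\{S:|S\cap e|=1,\ |S\cap A|\text{ odd}\}$ onto $\mathcal S(\sigma/e)$. This event has probability $(a_e-b_e)/2$. ∎

Now fix $n,g$ and put $V=n+1-2g$. For a composition $d=(d_1,\dots,d_V)$ of $2n$, let $\sigma_d$ have as its cycles consecutive intervals of these lengths. Let
$$\pi(d)\propto|\Omega(\sigma_d)|\Big/\prod_id_i .$$

**The line-breaking construction.** Break $[0,2n]$ at a uniform $n$-element subset of $\{1,\dots,2n-1\}$. The lengths of the $n+1$ pieces form a uniform composition, which is the law of a Pólya urn started with one ball of each of $n+1$ colours. Independently, choose integers $0=s_0<s_1<\dots<s_V=n+1$ with odd increments, with probability proportional to $\prod_{i\geq 1}1/s_i$. The $i$th *group* consists of pieces $s_{i-1}+1,\dots,s_i$.

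**Lemma 3.3.** *Sample $d$ from $\pi$, and then $\alpha$ uniformly from $\Omega(\sigma_d)$. The resulting word is distributed as the word of a uniform element of $\mathcal D_{n,g}$. Moreover, up to order, $d$ is distributed as the lengths of the groups.*

*Proof.* A pair $(d,\alpha)$ with a distinguished half-edge determines a diagram, by numbering along $\sigma_d\alpha$. Each diagram arises $V!\prod_id_i$ times, since we may order its vertices and choose a first half-edge at each. This proves the first claim.

By Lemma 3.1,
$$\pi(d)\propto\sum_k\prod_i\frac1{d_i}\binom{d_i}{k_i}=\sum_k\prod_i\frac1{k_i}\binom{d_i-1}{k_i-1},$$
where $k$ ranges over the compositions of $n+1$ into $V$ odd parts. The product of binomial coefficients on the right counts the breakings in which consecutive groups of $k_i$ pieces have lengths $d_i$. Finally, the sum of $\prod_i(k_1+\dots+k_i)^{-1}$ over the $V!$ orderings of $k$ is $\prod_i1/k_i$. ∎

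## 4. Poincaré inequalities

### 4.1. Prescribed degrees

We need two estimates, which are proved in Section 6.

**Lemma 4.1.** *Let $m\ge3$ and $p_e>0$. Uniform elements $S\in\mathcal S(\sigma)$ and $S'\in\mathcal S(\sigma/e)$ can be coupled so that $|(S\setminus e)\triangle S'|\le19$.*

**Lemma 4.2.** *Let $v$ be a vertex of degree $d$, and let $k\leq d$ be odd. For a loop $e$ at $v$, let $\beta_e(k)$ be the expectation defining $b_e$, computed for a uniform $k$-subset of $v$. Then $\sum_{e\subset v}|\beta_e(k)|\le10d$.*

They imply that conditioning on one edge has a bounded total effect on the others.

**Lemma 4.3.** *There is an absolute integer $K$ such that, whenever $m\ge3$ and $p_e>0$,*
$$\sum_{e'}\big|\mathbb P(e'\in\alpha\mid e\in\alpha)-p_{e'}\big|\le K .$$

*Proof.* The pairs meeting $e$ contribute at most $3$. Write $p',a',b'$ for the quantities attached to $\sigma/e$. If $e'$ is disjoint from $e$, the conditional probability is $p'_{e'}$, and Lemma 3.2 gives
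$$(m-1)(p_{e'}-p'_{e'})=(a_{e'}-a'_{e'})-(b_{e'}-b'_{e'})-p'_{e'}.$$
We show that each term on the right has absolute sum $O(m)$.

The last term sums to $m-1$. Each half-edge lies in fewer than $2m$ pairs, so Lemma 4.1 gives $\sum|a_{e'}-a'_{e'}|\le38m$.

For the middle term, put $k_v=|S\cap v|$ and $k'_v=|S'\cap v|$. Given $k_v$, the set $S\cap v$ is uniform, so $b_{e'}=\mathbb E\beta_{e'}(k_v)$ for a loop at $v$. By Lemma 4.2, the vertices destroyed or created in passing to $\sigma/e$ contribute at most $40m$ in all. Any other vertex $v$ contributes at most
$$20d_v\,\mathbb P(k_v\ne k'_v)\le40m\,\mathbb P(k_v\ne k'_v).$$
Under the coupling of Lemma 4.1, these probabilities sum to at most $19$. ∎

**Proof of Proposition 1.4.** Consider a system with $m>2K$ edges and a function $F$ of mean zero. Put $F_e=\mathbb E[F\mid e\in\alpha]$ and $X=\sum_{e\in\alpha}F_e$. By Lemma 4.3,
$$\operatorname{Var}X\le\sum_eF_e^2\sum_{e'}\big|\operatorname{Cov}(\mathbf 1_{e\in\alpha},\mathbf 1_{e'\in\alpha})\big|\le K\sum_ep_eF_e^2 .$$
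Since $\sum_ep_eF_e^2=\operatorname{Cov}(F,X)$, Cauchy–Schwarz gives $\sum_ep_eF_e^2\le K\operatorname{Var}F$.

Reveal a uniformly chosen pair of $\alpha$. It equals $e$ with probability $p_e/m$, so the law of total variance yields
$$\Big(1-\frac Km\Big)\operatorname{Var}F\le\sum_e\frac{p_e}m\operatorname{Var}(F\mid e\in\alpha).$$
By Fact 2.3, each conditional law is of the same type, with $m-1$ edges. We iterate from $m=n$ until $2K$ pairs remain unrevealed, at a total cost of
$$\prod_{m=2K+1}^n\frac m{m-K}\le n^K .$$
The remaining conditional variance is at most the conditional expectation of the maximum in the statement. If $n\le2K$, no iteration is needed. ∎

### 4.2. Varying degrees

Call two compositions *adjacent* if they differ in exactly two coordinates.

**Lemma 4.4.** *Suppose $\Omega(\sigma_d)\neq\emptyset$, and let $e$ join distinct vertices $u,v$ with $d_u+d_v\ge3$. Then $p_e\gtrsim1$.*

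*Proof.* By Lemma 3.2 it suffices to bound $a_e$. Condition on the numbers of break points at the vertices. If $S$ does not contain all of $u\cup v$, then $|S\cap e|=1$ with conditional probability at least $1/(d_ud_v)$.

Suppose $S\supset u\cup v$. Both degrees are then odd, so one of them, say $d_u$, is at least $3$. Hence $V\le n-1$. The $n-1$ half-edges outside $S$ lie in $V-2$ vertices, so two of them share a vertex. Move two break points from $u$ to these two half-edges. This gives an element of $\mathcal S(\sigma_d)$ not containing $u\cup v$, and the operation is at most $(2n)^4$-to-one. Thus $\mathbb P(S\not\supset u\cup v)\gtrsim1$. ∎

Let $d,d'$ be adjacent, differing at $u,v$. Choose pairs $e$ and $\tilde e$ joining $u$ to $v$ in $\sigma_d$ and $\sigma_{d'}$ respectively. Then $\sigma_d/e$ and $\sigma_{d'}/\tilde e$ are isomorphic, by an isomorphism matching the merged vertices. Fact 2.3 gives a bijection
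$$\{\alpha\in\Omega(\sigma_d):e\in\alpha\}\longleftrightarrow\{\alpha'\in\Omega(\sigma_{d'}):\tilde e\in\alpha'\},\tag{4.1}$$
under which corresponding words are neighbours of type (b). With Lemma 4.4, this shows that $\pi(d)\lesssim\pi(d')$. In particular $\pi$ is positive on all compositions.

**Lemma 4.5.** *Let $\varphi$ be a symmetric function of $d\sim\pi$. Then*
$$\operatorname{Var}\varphi(d)\lesssim\mathbb E\max\big\{(\varphi(d)-\varphi(d'))^2:d'\text{ differs from }d\text{ in at most six coordinates}\big\}.$$

*Proof.* We use the polynomial spectral gap of simple exclusion [7] in the following form. For a uniform subset of given size of an interval with at most $2n$ sites, the variance of a function is $\lesssim$ the expectation of its largest squared change under an adjacent transposition.

By Lemma 3.3, we may regard $\varphi$ as a function of two independent objects, the breaking and the sequence $(s_i)$. By the Efron–Stein inequality, it suffices to bound the variance in each with the other fixed. Moving a break by one unit changes at most two group lengths, which settles the first.

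View $s_1,\dots,s_{V-1}$ as the monomers in a tiling of $\{1,\dots,n\}$ by monomers and $g$ dimers. The weight of a tiling is a product over its tiles. Let $\psi$ be a function of the tiling, and let $\xi,\eta$ be independent tilings. Cut $\{1,\dots,n\}$ into segments at their common tile boundaries. On each segment, either the tilings agree, or their dimers alternate and monomers occur only at the two end sites. So their numbers of dimers on a segment differ by at most one.

Let $\mathcal G$ record the segments and the unordered pair of tilings on each. Given $\mathcal G$, each of $\xi,\eta$ is uniform among the choices that have $g$ dimers. Hence
$$\operatorname{Var}\psi=\tfrac12\,\mathbb E(\psi(\xi)-\psi(\eta))^2\le2\,\mathbb E\operatorname{Var}(\psi(\xi)\mid\mathcal G).$$
Given $\mathcal G$, the choices on segments with equal dimer counts are independent fair bits. Independently, a uniform half of the other segments give their extra dimer to $\xi$.

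By Efron–Stein and the exclusion bound, the conditional variance is therefore controlled, up to a factor $n^{O(1)}$, by switches of one or two segments. Such a switch removes at most two monomers and adds at most two. It changes at most six groups. ∎

**Proof of Proposition 1.5.** Sample $d$ and a word $W$ as in Lemma 3.3. Let $\Delta(W)$ be the maximum of $(f(W)-f(W'))^2$ over the neighbours $W'$ of $W$. Put
$$\varphi(d)=\mathbb E[f(W)\mid d],\qquad\Gamma(d)=\mathbb E[\Delta(W)\mid d].$$
Proposition 1.4 gives $\operatorname{Var}(f\mid d)\lesssim\Gamma(d)$.

For adjacent $d,d'$, compare each of $\varphi(d),\varphi(d')$ with the mean of $f$ on its side of (4.1). This gives
$$(\varphi(d)-\varphi(d'))^2\le3\left(\frac{\operatorname{Var}(f\mid d)}{p_e}+\frac{\Gamma(d)}{p_e}+\frac{\operatorname{Var}(f\mid d')}{p_{\tilde e}}\right)\lesssim\Gamma(d)+\Gamma(d').$$
Compositions that differ in at most six coordinates are joined by at most five adjacent steps within those coordinates. There are $n^{O(1)}$ such compositions near any given one, and their probabilities agree up to factors $n^{O(1)}$. Lemma 4.5 now gives $\operatorname{Var}\varphi(d)\lesssim\mathbb E\,\Gamma(d)$.

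Thus $\operatorname{Var}f(W)\lesssim\mathbb E\,\Delta(W)$. The probabilities of any two words are within a factor $2n$ of each other, so the proposition follows. ∎

## 5. Local paths

### 5.1. Slides

**Proof of Proposition 1.6.** In case (b), a slide takes an end of the inserted chord to the next corner around $v$. So both ends can be brought to any corners of $v$, while $U$ stays unchanged.

In case (a), let $M,M'$ be the two maps, and call the edges outside $G$ *red*. We slide only at red chords, which leaves $G$ unchanged. Every word that occurs is obtained by cutting the faces of $G$ at $O(1)$ corners and concatenating the pieces with the red letters. The path is therefore local. We use induction on the number of red edges.

*Suppose that $G$ has at least two faces.* Since $M'$ has one face, one of its red edges $x'$ joins different faces of $G$. Add $x'$ to $M$ at the same corners of $G$. The map $M+x'$ has two faces, one on each side of $x'$. Give them different colours.

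Travel around a face of $G$ that contains one end of $x'$. The colour changes at that end, so it changes again at an end of some red edge $x$ of $M$. Thus $M+x'-x$ has one face. By Fact 2.2, it is reached from $M$ by slides at $x$. It shares $G+x'$ with $M'$, and the induction hypothesis applies.

*Suppose that $G$ has one face,* and let $x$ be a red edge of $M$. Some red edge $y$ has one side on each face of $M-x$. Otherwise, deleting the remaining red edges could never merge these two faces.

Slides at $x$ bring the word to the form $yxyA_1xB_1$. Slides at $y$ then bring it to $yxyxB_1A_1$, which is the word of $M-x-y$ with a block inserted. Repeating this, and carrying earlier blocks along intact, we reach the word of $G$ with blocks inserted. A block passes a letter $t$ in four slides at its own chords:
$$ababt\to atbab\to abtab\to abatb\to tabab .$$
So all blocks can be gathered at a fixed corner of $G$. The same procedure takes $M'$ to the same word. ∎

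### 5.2. Swaps

By Section 2, each of the following is a swap:

- moving the free end of a handle past an adjacent letter not belonging to that handle;
- moving a leaf past a letter, $cct\to tcc$;
- moving a block past a letter, $ababt\to tbaba$.

A diagram with a block can also be rotated. Suppose the block occupies positions $0,1,2,3$. Regard the letter at position $3$ as a free end, and move it forward to position $-1$. The result is the original diagram rotated by one position.

Consequently, for fixed $U$, all diagrams whose word is $U$ with a block inserted are joined by local paths. It therefore suffices to construct paths of words.

**Proof of Proposition 1.7.** (1) A slide moves a single letter $t$ of $U$ and preserves the genus. Take the free end of the block to the destination of $t$, and interchange it with $t$. The result is $U'$ with a handle, so this is a swap. Then return the free end.

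(2) It suffices to create a handle, since moving its free end then produces a block. We use a bounded number of stages, each of which is a local path.

*Step 1: creating a leaf.* Suppose the diagram $\alpha$ has no leaf. The permutation $\sigma=\gamma\alpha$ has $V\ge2$ cycles, because $n>2g$. For a position $p$, write $q=p+1$, $P=\alpha(p)$ and $Q=\alpha(q)$. Then $\sigma(P)=q$ and $\sigma(Q)=p+2$.

Suppose first that $p$ and $p+2$ lie in different cycles for some $p$. Re-pair the four ends as $\{p,q\},\{P,Q\}$. This replaces $\sigma$ by $\sigma(q\,P)(p\,Q)$. The first transposition splits off $q$ as a fixed point, and the second merges two cycles. So this is a swap, and it creates a leaf.

Otherwise the cycles of $\sigma$ are the two parity classes. Interchange the letters at $p$ and $q$, for any $p$. This replaces $\sigma$ by $\sigma(p\,q)(P\,Q)$, a merge followed by a split, so it is a swap. Since $P\equiv q\pmod 2$, the new vertex permutation sends $q$ to a position $P+1$ of the opposite parity. Hence the new diagram has a leaf or falls under the first case.

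*Step 2: pairs of slides.* The word is now a word $W_0=xAxB$ of genus $g$, together with a leaf that can be moved anywhere. Consider the swap
$$t\,yxAxy\,B_1\ \longleftrightarrow\ yy\,xAx\,tB_1 .$$
It relates a word with $x$ doubled to a slide of that word at $x$, together with a leaf. By symmetry, the same holds for either arc and either direction.

Using this swap backwards and then forwards, we can perform any two successive slides at $x$ and recover the leaf. So we can rotate $A$ and $B$ by any amounts whose sum is even. If $|A|$ is odd, a full rotation of $A$ corrects the parity, and all rotations can be reached. These paths are local.

*Step 3: creating a handle.* Since $g\ge1$, the word $W_0$ has crossing chords $x,y$. Write $W_0=xAxB$, so that $y$ occurs once in each arc. Suitable rotations of the arcs give the words
$$\text{(I)}\quad xyA_1xB_1y,\qquad\qquad\text{(II)}\quad xyA_1xyB_1 .$$
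They differ by one slide, so Step 2 reaches at least one of them. It reaches (I) if $|A|$ is odd. The cyclic word (I) contains $yxy$, and hence a handle.

We may therefore assume that we have reached (II), with $|A_1|$ odd. Deleting the chord $x$ gives $U_0=yA_1yB_1$, whose genus is $g-1$ or $g$.

If it is $g-1$, move the leaf in front of $x$ and change $ccx$ to $cxc$. The result is $U_0$ with a handle, so this is a swap and we are done.

If it is $g$, interchange the first two letters of (II). The result $yxA_1xyB_1$ is a doubling of $U_0$, so this is a swap. The chord $x$ now has an arc of odd length, and in particular some chord crosses it. Applying Step 2 to this crossing pair gives a word of the form (I). ∎

### 5.3. Flips

**Proof of Theorem 1.2.** One-vertex triangulations are dual to cubic one-face maps with $n=6g-3$ edges. In the dual, a flip contracts an edge and expands the resulting vertex in the other way.

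Apply Proposition 1.4 to a permutation with $4g-2$ cycles of length three. A uniform gluing gives each cubic map probability proportional to $1/|\mathrm{Aut}|$, and $1\le|\mathrm{Aut}|\le2n$. Each flip has probability at least $1/n$. By Fact 1.3, it therefore suffices to join any two cubic neighbours of type (a) by a local path of flips.

The *kernel* of a one-face map $M$ of genus $g$ is obtained by repeatedly removing leaves and smoothing vertices of degree two. A *resolution* of $M$ is a cubic map obtained by replacing each vertex of the kernel by a plane binary tree. A cubic map is its own only resolution. Since the triangulations of a polygon are connected by flips, any two resolutions of $M$ are joined by flips through resolutions of $M$.

Contracting a non-loop edge of a map either leaves its kernel unchanged or contracts one non-loop edge of the kernel. So every resolution of the map is also a resolution of the contracted map.

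A slide moves an end of an edge $x$ along another edge $t$. Attach that end to a new vertex in the middle of $t$ instead. Contracting either half of $t$ then gives the map before or after the slide. Hence two maps that differ by a slide have a common resolution, and the path of Proposition 1.6 yields a path of flips.

It remains to check that this path is local. Each map on the slide path contains a cubic map minus at most $2K$ edges as a spanning subgraph, so
$$\sum_v(3-d_v)^+\le4K .$$
Removing a leaf or smoothing a vertex deletes one chord and lowers this sum by at least one. The kernel is thus reached by deleting at most $4K$ chords. A resolution has $n$ chords, so it is reached from the kernel by inserting at most $4K$. ∎

## 6. Proofs for the break points

**Proof of Lemma 4.1.** Call a vertex *inner* if it is destroyed or created in passing from $\sigma$ to $\sigma/e$, and *outer* otherwise. Each system has one or two inner vertices. They cover a set $I$ in $\sigma$, and $I\setminus e$ in $\sigma/e$.

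Write $|S\cap v|=2j_v+1$. Then $\sum_vj_v=g$, where $g=(m+1-V)/2$. The corresponding total for $S'$ is $g'\in\{g,g-1\}$. Let $T$ and $T'$ be the sums over the outer vertices.

*Step 1: the outer totals.* The roots of $(1+x)^d-(1-x)^d$ give
$$\sum_j\binom d{2j+1}y^j=d\prod_{1\le i<d/2}\Big(1+y\cot^2\frac{\pi i}d\Big).\tag{6.1}$$
Let $w,w',z$ be the decreasing lists of these squared cotangents for the inner vertices of $\sigma$, the inner vertices of $\sigma/e$, and the outer vertices. Writing $E_j$ for the elementary symmetric polynomials,
$$\mathbb P(T=t)\propto E_t(z)E_{g-t}(w),\qquad\mathbb P(T'=t)\propto E_t(z)E_{g'-t}(w').$$

For $0<\theta<1/2$, a vertex of degree $d$ contributes $\lfloor d\theta\rfloor$ entries that are at least $\cot^2\pi\theta$. The numbers of such entries in $w$ and $w'$ both lie in $(|I|\theta-3,|I|\theta]$. Hence the lengths of $w,w'$ differ by at most two and, after padding with zeros,
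$$w'_{i+2}\le w_i,\qquad w_{i+2}\le w'_i .$$

Put $\rho_w(j)=E_{j+1}(w)/E_j(w)$. By Newton's inequalities, this ratio is non-increasing in $j$ and non-decreasing in each entry of $w$. Sending the two largest entries of $w'$ to infinity therefore gives $\rho_{w'}(j+2)\le\rho_w(j)$, whenever $j\ge0$ and the left side is defined.

Suppose that $t-1$ and $t$ lie in the supports of both $T$ and $T'+3$. Then
$$\frac{\mathbb P(T'+3=t-1)}{\mathbb P(T'+3=t)}=\frac{\rho_{w'}(g'-t+3)}{\rho_z(t-4)}\le\frac{\rho_w(g-t)}{\rho_z(t-1)}=\frac{\mathbb P(T=t-1)}{\mathbb P(T=t)}.$$
The supports of $T$ and $T'$ are intervals whose corresponding endpoints differ by at most three. Thus $T'+3$ dominates $T$ in the likelihood ratio order, and hence stochastically. The same argument shows that $T+3$ dominates $T'$. The quantile coupling gives $|T-T'|\le3$.

*Step 2: the outer sets.* Given $T$, the inner and outer parts of $S$ are independent. The outer variables $j_v$ are distributed as independent variables conditioned on their sum, and their laws are log-concave by (6.1). Efron's theorem [9] states that such a vector is stochastically increasing in the sum.

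We may therefore couple the two outer count vectors monotonically, and choose nested uniform subsets at each vertex. The outer parts then differ in $2|T-T'|\le6$ elements. The sizes $k,k'$ of the inner parts satisfy $|k-k'|\le7$.

*Step 3: the inner sets.* If there is one inner vertex, $S\cap I$ is a uniform $k$-subset of $I$. If there are two, it is such a subset conditioned on the count $X$ at one of them being odd.

The law of $X$ is hypergeometric, and so log-concave. Let $X_{\rm odd}$ and $X_{\rm even}$ be its versions conditioned on parity. If the latter exists, likelihood ratios give the stochastic inequalities
$$X_{\rm even}-1\le X_{\rm odd}\le X_{\rm even}+1 .$$
So $X$ and $X_{\rm odd}$ can be coupled to differ by at most one. In every case, $S\cap I$ can be coupled with a uniform $k$-subset of $I$ so that they differ in at most two elements. The same holds for the inner part of $S'$ and a uniform $k'$-subset of $I\setminus e$.

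Generate these two uniform subsets as initial segments of one uniform ordering of $I$ and of its restriction to $I\setminus e$. Outside $e$ they differ in at most $|k-k'|+2\le9$ elements. The total difference is at most $6+2+2+9=19$. ∎

**Proof of Lemma 4.2.** The sum is zero if $k=d$, so assume $k<d$. Put $N=d-2$ and $j=\min(k,d-k)-1$. A given pair contains exactly one break point with probability
$$\frac{2k(d-k)}{d(d-1)}\le\frac{2(j+1)}d .$$
Given this event, the other break points form a uniform $(k-1)$-subset of the other $N$ half-edges. Let $X_\ell$ be their number in an arc of length $\ell$. Then
$$\sum_{e\subset v}|\beta_e(k)|\le(j+1)\sum_{\ell=0}^N\big|\mathbb E(-1)^{X_\ell}\big|.$$
If $j=0$, this is at most $d$.

Let $j\ge1$. A hypergeometric variable is distributed as a sum of independent Bernoulli variables [14]. Since $|1-2p|\le e^{-2p(1-p)}$,
$$\big|\mathbb E(-1)^{X_\ell}\big|\le e^{-2\operatorname{Var}X_\ell},\qquad\operatorname{Var}X_\ell=\frac{\ell(N-\ell)\,j(N-j)}{N^2(N-1)}\ge\frac{j\min(\ell,N-\ell)}{4N}.$$
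Summing the geometric series bounds the total by $2(j+1)(1+2N/j)\le4j+8N\le10d$. ∎
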